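# Contracting robots gather in time O(nΔ): a pigeonhole proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braun, Castenow and Meyer auf der Heide proved that $n$ robots following a contracting strategy in $\mathbb R^3$ gather in time $O(n^{3/2}\Delta)$, where $\Delta$ is the initial diameter. They asked whether $O(n\Delta)$ holds. We give a short elementary proof of the optimal bound $O(n\Delta)$, with the same constant in every dimension. Place $2n$ pebbles in the convex hull of the robots so as to maximize the sum of their pairwise distances. At least $n$ pebbles share a vertex with another pebble, and each of these makes the maximum decrease at rate at least 1.

## 1. The problem and the result

Robots $1,\dots,n$ move in Euclidean space $\mathbb R^d$ with speed at most 1. That is, their trajectories $p_i:[0,\infty)\to\mathbb R^d$ are 1-Lipschitz. Let
$$K_t=\operatorname{conv}\{p_1(t),\dots,p_n(t)\},\qquad \Delta=\operatorname{diam}K_0 .$$
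The robots are *gathered* at time $t$ if $K_t$ is a single point. The motion is *contracting* if the following holds at almost every time $t$ at which they are not gathered.

> **(C)** Every robot $i$ located at a vertex of $K_t$ moves with speed 1 into $K_t$. That is, $|p_i'(t)|=1$ and $p_i(t)+\varepsilon p_i'(t)\in K_t$ for all small $\varepsilon>0$.

Motion along the boundary of $K_t$ is allowed. The other robots may move arbitrarily within the speed limit, and robots may meet and separate again.

This includes the model of [1]. There the trajectories are continuous, have right derivatives of norm at most 1, and satisfy (C) with right derivatives whenever the robots are not gathered. Such trajectories are 1-Lipschitz by the mean value inequality, so their right derivatives are ordinary derivatives almost everywhere.

**Theorem 1.** *In every contracting motion in $\mathbb R^d$, the robots are gathered at all times $t\ge 2n\Delta$.*

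### Previous results

Li, Markarian, Meyer auf der Heide and Podlipyan [2] introduced contracting strategies in the plane. They proved the upper bound $O(n\Delta)$ and a matching worst-case lower bound $\Omega(n\Delta)$. Their potential is the perimeter of the convex hull, which had also been used for particular strategies, for example in [3].

The main theorem of Braun, Castenow and Meyer auf der Heide [1] is the bound $O(n^{3/2}\Delta)$ in $\mathbb R^3$; see also Castenow's thesis [4, §4.3] on continuous-time gathering. It is the best previous bound in $\mathbb R^3$ that I know of. Their proof has four parts:

1. Project the configuration onto every plane through the origin.
2. Bound the decrease of each projected perimeter using polygon angles and a trigonometric inequality.
3. Bound the area of the spherical caps of directions for which some projected velocity is small.
4. Integrate over all directions, treating degenerate projections separately.

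They state the gap between $n\Delta$ and $n^{3/2}\Delta$ as their main open question.

### What is new

Theorem 1 with $d=3$ implies the main theorem of [1] and answers that question. The proof uses a different potential and needs none of the four parts above. The dimension plays no role in it.

The proof uses two textbook facts:

- A convex function on a polytope attains its maximum at a vertex.
- A Lipschitz function of one variable is differentiable almost everywhere and is the integral of its derivative.

Maximizing a sum of mutual distances is a classical problem, studied by Fejes Tóth [5] and Björck [6]. To my knowledge, its use as a potential for gathering is new.

Section 2 is the whole proof. Section 3 sharpens the constant and extends the result to all norms. An independent appendix gives a short proof of the other upper bound of [1], for discrete time.

## 2. Proof of Theorem 1

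**The potential.** Let $m=2n$. For points $x_1,\dots,x_m$, called *pebbles* and allowed to coincide, put
$$S(x_1,\dots,x_m)=\sum_{a<b}|x_a-x_b|,\qquad \Phi(t)=\max_{x_1,\dots,x_m\in K_t}S(x_1,\dots,x_m).$$
Then $\Phi(0)\le 2n^2\Delta$. Also $\Phi(t)\ge0$, with equality exactly when the robots are gathered.

Since $S$ is convex in each $x_a$, the pebbles can be moved one at a time to vertices of $K_t$ without decreasing $S$. So some optimal placement uses only vertices, and every vertex is the position of a robot. Hence $\Phi$ is the maximum of the finitely many Lipschitz functions $S(p_{i_1}(t),\dots,p_{i_m}(t))$, and is itself Lipschitz.

Fix $t>0$ such that $\Phi(t)>0$, condition (C) holds, and $\Phi$ and all $p_i$ are differentiable at $t$. This covers almost every $t$ with $\Phi(t)>0$. We show that $\Phi'(t)\le-n$.

Take an optimal placement $x_1,\dots,x_m$ on vertices of $K_t$. Choose one robot at each vertex, and let $v_a$ be the velocity of the robot chosen at $x_a$. Let $k_a$ be the number of *other* pebbles located at $x_a$, and put
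$$g_a=\sum_{b:\;x_b\ne x_a}\frac{x_a-x_b}{|x_a-x_b|}.$$

**Move one pebble.** Move pebble $a$ alone to $x_a+\varepsilon v_a$, for small $\varepsilon>0$. Its distance to each of its $k_a$ companions grows from $0$ to $\varepsilon$. The sum of its other distances changes by $\varepsilon\langle g_a,v_a\rangle+o(\varepsilon)$. By (C) the pebble is still in $K_t$, so $S$ cannot have increased. Therefore
$$\langle g_a,v_a\rangle\le-k_a. \tag{1}$$

**Move all pebbles.** Now let every pebble instead ride on the robot chosen at its vertex, and let $F(s)$ be the resulting value of $S$ at time $s$. Companions ride on the same robot, so their distance is identically $0$. Differentiating the remaining distances gives $F'(t)=\sum_a\langle g_a,v_a\rangle$.

We have $F(s)\le\Phi(s)$ for all $s\geq 0$, with equality at $s=t$. So the two derivatives agree at $t$, and (1) gives
$$\Phi'(t)=\sum_a\langle g_a,v_a\rangle\le-\sum_a k_a. \tag{2}$$

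**Pigeonhole.** There are at most $n$ vertices, so at most $n$ of the $2n$ pebbles are alone. All other pebbles have $k_a\ge1$. Hence $\Phi'(t)\le-n$.

**Conclusion.** A zero $t>0$ of $\Phi$ is a minimum, so $\Phi'(t)=0$ there if the derivative exists. Thus $\Phi'\le0$ almost everywhere, and $\Phi$ is nonincreasing. If the robots are not gathered at time $T$, then $\Phi>0$ on $[0,T]$, and so
$$0<\Phi(T)\le\Phi(0)-nT\le 2n^2\Delta-nT .$$
Therefore $T<2n\Delta$. ∎

## 3. The constant, other norms, and tightness

The same argument with more pebbles gives a better constant.

**Theorem 2.** *Let speeds and the diameter be measured in an arbitrary norm on $\mathbb R^d$. In every contracting motion, the robots are gathered at all times $t\ge (n-1)\Delta/2$.*

*Proof.* The derivation of (2) works for any number $m$ of pebbles. We first check that it works for any norm $\|\cdot\|$.

For $x_a\ne x_b$, choose a supporting vector $e_{ab}$: one with $\langle e_{ab},y\rangle\le\|y\|$ for all $y$, and equality at $y=x_a-x_b$. Make these choices so that $e_{ba}=-e_{ab}$. Put $g_a=\sum_{b:\,x_b\neq x_a}e_{ab}$. Moving pebble $a$ alone changes $S$ by at least $\varepsilon(k_a+\langle g_a,v_a\rangle)$, which gives (1).

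Let $q_a$ be the trajectory of the robot carrying pebble $a$, and use
$$F(s)=\sum_{a<b,\ x_a\ne x_b}\langle e_{ab},\,q_a(s)-q_b(s)\rangle .$$
Again $F\le\Phi$ with equality at $t$, and $F'(t)=\sum_a\langle g_a,v_a\rangle$. This gives (2).

Now let $m>n$. If $m$ pebbles occupy at most $n$ vertices with multiplicities $m_j$, then $\sum_j m_j^2\ge m^2/n$ by Cauchy–Schwarz. Applied at time $t$, this gives
$$\sum_a k_a=\sum_j m_j(m_j-1)\ge \frac{m^2}{n}-m .$$
Applied at time $0$, it shows that at most $\frac12(m^2-m^2/n)$ pairs of pebbles lie on different vertices. So $\Phi(0)\le\frac12(m^2-m^2/n)\Delta$.

If the robots are not gathered at time $T$, it follows as before that
$$T\le\frac{(n-1)\Delta}{2}\cdot\frac{m}{m-n}.$$
Letting $m\to\infty$ shows that they are gathered at every time after $(n-1)\Delta/2$. By continuity they are also gathered at that time. ∎

**Tightness.** The lower bound $\Omega(n\Delta)$ is known [2]. For completeness, here is the classical example of cyclic pursuit. Let $n\ge2$. In the complex plane, put
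$$p_k(t)=r(t)\,e^{\mathrm i(\theta(t)+2\pi k/n)},\qquad r(t)=R-t\sin\frac\pi n,\qquad \theta'(t)=\frac{\cos(\pi/n)}{r(t)}$$
as long as $r(t)>0$. Then $p_k'=\mathrm i e^{\mathrm i\pi/n}p_k/r$ is the unit vector in the direction of
$$p_{k+1}-p_k=2\sin(\pi/n)\,\mathrm i e^{\mathrm i\pi/n}p_k ,$$
with indices modulo $n$. So the motion is contracting. Since $\Delta\le2R$, it gathers at time $R/\sin(\pi/n)\ge n\Delta/(2\pi)$.

Thus, in every Euclidean space of dimension at least 2, the worst-case gathering time lies between $n\Delta/(2\pi)$ and $(n-1)\Delta/2$.

## Appendix. The discrete-time bound

The paper [1] also proves that Go-To-The-Center gathers in $O(n^2)$ synchronous rounds in $\mathbb R^3$, extending the planar result of Degener et al. [7]. Castenow et al. [8] later proved $O(\Delta^2)$ bounds for a general class of such protocols.

I do not claim the order of the bound below as new. The plan of the proof also comes from those papers: over two rounds, robots with equal views merge and an enclosing ball shrinks. The simplification is that one identity, (3), replaces the geometry of spherical caps.

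**The rule.** The *view* $N$ of a robot at $p$ is the set of occupied positions within distance 1 of $p$, including $p$. Let the smallest ball containing $N$ have center $c$ and radius $\rho\le1$. In each round, the robot moves along the segment from $p$ to $c$ as far as it can while staying within distance $1/2$ of $(p+q)/2$ for every $q\in N$.

Two robots that see each other end the round in a common ball of diameter 1. So a connected visibility graph stays connected. Gathered robots stay gathered.

**Theorem 3.** *If the initial visibility graph is connected, Go-To-The-Center gathers the robots in Euclidean $\mathbb R^d$ within $128\Delta^2+2\le128(n-1)^2+2$ rounds.*

*Proof.* A robot always gets at least halfway to $c$, because $|\frac{p+c}2-\frac{p+q}2|\le\rho/2\le 1/2$. It reaches $c$ if $\rho\le1/2$, because $|c-\frac{p+q}2|\le\rho$.

The center is a convex combination $c=\sum_j\alpha_jq_j$ of distinct points $q_j\in N$ with $|q_j-c|=\rho$. Otherwise a hyperplane would strictly separate $c$ from the points of $N$ at distance $\rho$, and moving $c$ slightly toward that hyperplane would allow a smaller ball. Since $\sum_j\alpha_j(q_j-c)=0$, expanding squares gives
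$$|c|^2+\rho^2=\sum_j\alpha_j|q_j|^2. \tag{3}$$
The same relation and the triangle inequality give $\alpha_j\rho\le(1-\alpha_j)\rho$. So every $\alpha_j\le1/2$ when $\rho>0$.

Suppose all robots satisfy $|p|^2\le A$. By (3), $|c|^2\le A-\rho^2$. By convexity of $|\cdot|^2$, a robot's next position $p^+$ satisfies
$$|p^+|^2\le A-\rho^2/2. \tag{4}$$
In particular, the bound $A$ remains valid. We claim that after two rounds the robots are gathered or all satisfy $|p|^2\le A-1/64$. We may assume they are not gathered after the first round.

*First round.* Call a position $x$ occupied after this round *outer* if $|x|^2>A-1/32$. By (4), a robot arriving at an outer position had $\rho<1/4$, and so moved less than $1/4$.

Suppose two such robots end within distance $1/2$ of each other. Then they saw each other at the start of the round. Both views had diameter less than $1/2$, so each robot saw everything the other saw. They therefore had the same center, and both reached it. Hence distinct outer positions are more than $1/2$ apart.

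*Second round.* A robot with $\rho\ge1/4$ satisfies the claim by (4). A robot with $\rho<1/4$ reaches $c$, and its view contains at most one outer position. It has $\rho>0$, because the robots are connected and not gathered. So at least half of the weight in (3) lies on positions that are not outer, and $|c|^2\le A-1/64$. This proves the claim.

Put the origin at the initial position of a robot and start with $A=\Delta^2$. If the robots are not gathered after $2k$ rounds, then $\Delta^2-k/64\ge0$. This gives the bound $128\Delta^2+2$. Finally, $\Delta\le n-1$ by connectivity. ∎
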